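\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mk}{\mathrm{MK}}
\newcommand{\dmk}{\mathcal{MK}^{\sigma}_{p,q}}
\newcommand{\Ppq}{\mathcal{P}^{\sigma}_{p,q}(E)}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\oE}{\overline{E}}
\newcommand{\dist}{\mathrm{d}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Disintegrated barycenters by compactness and convexity]
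{Barycenters in disintegrated optimal transport\\ by compactness and convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{optimal transport, barycenters, minimax, fiber bundles, branching geodesics}
\subjclass[2020]{49Q22, 28A50}
\begin{abstract}
We give a short proof of the existence, duality, and uniqueness theorem of Kitagawa and Takatsu for disintegrated Monge--Kantorovich barycenters, after two corrections which we show to be needed. Existence and duality come from one compact convex set of transport plans, and uniqueness comes from averaging two minimizers. As originally stated, the duality formula is false on some locally compact spaces, and uniqueness is false on some manifolds with boundary. We prove the original formula for Heine--Borel fibers, and the same formula with bounded continuous potentials for all complete, separable fibers. We prove uniqueness on every complete, connected Riemannian manifold without boundary, and with boundary when shortest paths do not branch.
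\end{abstract}
\maketitle

\section{Introduction}
Let $(Y,\dist_Y)$ be a complete, separable metric space and $1\leq p<\infty$. The Borel probability measures on $Y$ form the set $\cP(Y)$, and those of finite $p$th moment form $\cP_p(Y)$. The \emph{$p$-Monge--Kantorovich distance} is
\[
\mk_p(\mu,\nu)\coloneqq\min_{\gamma}\left(\int_{Y\times Y}\dist_Y^p\,d\gamma\right)^{1/p},
\]
where $\gamma$ runs over the couplings of $\mu$ and $\nu$. Minimizers are called \emph{optimal}. Throughout, $K\geq2$, and $\lambda_1,\dots,\lambda_K$ are positive numbers with sum $1$. We say $Y$ is \emph{Heine--Borel} if its closed balls are compact.

Riemannian manifolds carry their length metric, and completeness refers to this metric. A Riemannian manifold, possibly with boundary, is \emph{non-branching} if two unit speed shortest paths of equal length, leaving the same interior point with the same velocity, always have the same endpoint. This holds whenever shortest paths solve the geodesic equation. It therefore holds for \emph{every} manifold without boundary, and also, for instance, for smooth closed convex domains in $\R^n$.

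For classical barycenters the result reads as follows.

\begin{theorem}\label{thm: classical}
Let $\mu_1,\dots,\mu_K\in\cP_p(Y)$ and $y_0\in Y$.
\begin{enumerate}
\item If $Y$ is Heine--Borel and $\kappa>0$, then $\sum_k\lambda_k\mk_p(\mu_k,\cdot)^\kappa$ attains its minimum on $\cP_p(Y)$.
\item We have
\[
\inf_{\nu\in\cP_p(Y)}\sum_{k=1}^K\lambda_k\mk_p(\mu_k,\nu)^p
=\sup_{\phi_1+\dots+\phi_K\equiv0}\ \sum_{k=1}^K\int_Y\inf_{y\in Y}\bigl(\lambda_k\dist_Y(x,y)^p+\phi_k(y)\bigr)d\mu_k(x),
\]
where $\phi_k\in C_b(Y)$. If $Y$ is Heine--Borel, this also holds with the $\phi_k$ ranging over the functions such that $\phi_k/(1+\dist_Y(y_0,\cdot)^p)\in C_0(Y)$.
\item Let $p>1$ and let $Y$ be a complete, connected Riemannian manifold which has no boundary or, more generally, is non-branching. If some $\mu_k$ is absolutely continuous with respect to volume, then $\sum_k\lambda_k\mk_p(\mu_k,\cdot)^p$ has exactly one minimizer in $\cP_p(Y)$.
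\end{enumerate}
\end{theorem}

Here $C_b$ and $C_0$ denote the continuous functions which are bounded and which vanish at infinity, respectively. Theorem~\ref{thm: classical} is the one-fiber case of Theorem~\ref{thm: main} below. These two results correspond to Theorems~1.1 and~1.4 of Kitagawa and Takatsu~\cite{KT26}, but they are not literally the statements printed there, because \emph{two assertions in those statements are false}.
\begin{itemize}
\item In \cite{KT26}, duality with the weighted $C_0$ potentials is asserted for all locally compact $Y$. Example~\ref{ex: gap} has a duality gap for every $p$. We keep these potentials when $Y$ is Heine--Borel, and recover the formula for all other $Y$ by using $C_b$.
\item In \cite{KT26}, uniqueness is asserted for manifolds with arbitrary boundary. Example~\ref{ex: obstacle} shows that it fails outside a disc in the plane, for every $p>1$. We add the non-branching hypothesis, which is vacuous when there is no boundary.
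\end{itemize}
Apart from these two changes, the theorems of \cite{KT26} are proved here in full.

\subsection{Notation and preliminary definitions}
We work in the setting of \cite{KT25,KT26}. A \emph{metric fiber bundle} consists of complete, separable metric spaces $(E,\dist)$, $\Omega$, $Y$, a continuous surjection $\pi\colon E\to\Omega$, a locally finite open cover $\{U_j\}_{j\in\N}$ of $\Omega$, and homeomorphisms $\Xi_j\colon U_j\times Y\to\pi^{-1}(U_j)$. Each $\Xi_{j,\omega}\coloneqq\Xi_j(\omega,\cdot)$ is required to be an isometry of $Y$ onto the fiber $E_\omega\coloneqq\pi^{-1}(\{\omega\})$. The transition maps $\Xi_{j',\omega}^{-1}\circ\Xi_{j,\omega}$ lie in a group $G$ of isometries of $Y$, whose orbits are assumed to be bounded.

Fix $\sigma\in\cP(\Omega)$, $y_0\in Y$, and a partition of unity $\{\chi_j\}$ subordinate to $\{U_j\}$. Let $\cP^\sigma(E)$ be the set of $\fm\in\cP(E)$ with $\pi_\sharp\fm=\sigma$. Such a measure disintegrates as $\fm=\fm^\bullet\otimes\sigma$, with $\fm^\omega\in\cP(E_\omega)$. Put
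\[
\delta^\omega\coloneqq\sum_j\chi_j(\omega)\delta_{\Xi_j(\omega,y_0)},\qquad
h(u)\coloneqq\int_E\dist(w,u)^p\,d\delta^{\pi(u)}(w).
\]
Let $p\leq q\leq\infty$ and $r\coloneqq q/p$, and let $r'$ be the conjugate exponent of $r$.

\begin{definition}[\cite{KT25}]
For $\fm,\fn\in\cP^\sigma(E)$ set $\dmk(\fm,\fn)\coloneqq\|\mk_p(\fm^\bullet,\fn^\bullet)\|_{L^q(\sigma)}\in[0,\infty]$. The space $\Ppq$ consists of those $\fm\in\cP^\sigma(E)$ at finite distance from $\delta^\bullet\otimes\sigma$.
\end{definition}

The dual problem involves the weights
\[
\mathcal{Z}\coloneqq\{\zeta\in C_b(\Omega)\mid\zeta>0,\ \|\zeta\|_{L^{r'}(\sigma)}\leq1\},
\]
which we also regard as functions on $E$ by composing with $\pi$. It also involves the transform
\[
S_\lambda\xi(u)\coloneqq\sup_{v\in E_{\pi(u)}}\bigl(-\lambda\dist(u,v)^p-\xi(v)\bigr),\qquad \xi\in C(E).
\]
Writing $v=\Xi_j(\pi(u),y)$ shows that $S_\lambda\xi$ is lower semicontinuous. When $E$ is locally compact, let $\mathcal{X}_p\coloneqq\{\xi\in C(E)\mid\xi/(1+h)\in C_0(E)\}$. Given $\fm_1,\dots,\fm_K\in\Ppq$, and $\mathcal{F}=C_b(E)$ or $\mathcal{F}=\mathcal{X}_p$, the primal and dual values are
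\begin{align*}
P&\coloneqq\inf_{\fn\in\Ppq}\sum_{k=1}^K\lambda_k\dmk(\fm_k,\fn)^p,\\
D(\mathcal{F})&\coloneqq\sup\left\{-\sum_{k=1}^K\int_E\zeta_k\,S_{\lambda_k}\xi_k\,d\fm_k\Biggm|\zeta_k\in\mathcal{Z},\ \xi_k\in\mathcal{F},\ \sum_{k=1}^K\zeta_k\xi_k\equiv0\right\}.
\end{align*}

\begin{theorem}\label{thm: main}
Let $1\leq p<\infty$, $p\leq q\leq\infty$, and $\fm_1,\dots,\fm_K\in\Ppq$.
\begin{enumerate}
\item\label{it: exist} If $Y$ is Heine--Borel and $\kappa>0$, then $\sum_k\lambda_k\dmk(\fm_k,\cdot)^\kappa$ attains its minimum on $\Ppq$.
\item\label{it: dual} We have $P=D(C_b(E))$. If $E$ is locally compact and $Y$ is Heine--Borel, then also $P=D(\mathcal{X}_p)$. When $p=q$, one may fix $\zeta_k\equiv1$ in both suprema.
\item\label{it: unique} Let $p>1$, $q<\infty$, and let $Y$ be a complete, connected Riemannian manifold which has no boundary or, more generally, is non-branching. Suppose there is an index $k$ such that, for $\sigma$-a.e.\ $\omega$, the measure $(\Xi_{j,\omega}^{-1})_\sharp\fm_k^\omega$ is absolutely continuous with respect to volume for some $j$ with $\omega\in U_j$. Then the infimum $P$ is attained at exactly one measure.
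\end{enumerate}
\end{theorem}

\subsection{Discussion of techniques and literature}
The quadratic Euclidean case is due to Agueh and Carlier~\cite{AC}. Dual potentials with zero sum also appear in Carlier and Ekeland~\cite{CE}, and existence on locally compact geodesic spaces is proved by Le~Gouic and Loubes~\cite{LL}. For bundles, the only earlier proof we know is that of \cite{KT26}. It relies on the duality theory of \cite{KT25}, then on Legendre--Fenchel transforms and an infimal convolution. For uniqueness it constructs a limit of a dual maximizing sequence, using Koml\'os-type theorems and Lipschitz estimates for averages of potentials. None of these steps, and no result of \cite{KT25,KT26}, is used below.

We take the $K$ transport plans as the unknowns and let their targets range over a compactification of each fiber. The plans then form a compact convex set. Minimizing over it gives existence, and one bilinear minimax gives duality, for all $q$ at once. Linear programming over plans with a common marginal goes back at least to \cite{CMN,CE}, and Gamage~\cite{Gam} applies Sion's theorem to such plans for capacity-constrained barycenters on compact subsets of $\R^n$. Compactifying by distance functions is an idea of Gromov; see \cite{Rie}. What we add is its use fiber by fiber, together with Lemma~\ref{lem: plans}, which shows that it does not change the value of the problem.

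Uniqueness needs no barycenter duality. We use the strict convexity argument of Pass~\cite{Pass} and Kim and Pass~\cite[Theorem~3.1]{KP}, which Ma~\cite{Ma} applies on all complete manifolds without boundary for $p=2$. It passes to bundles because the $L^r$ norm is strictly monotone for $r<\infty$. The argument requires optimal couplings to lie on graphs, as in McCann~\cite{McC} and Fathi and Figalli~\cite{FF}, and we include a proof of this along their lines. The mechanism behind Example~\ref{ex: obstacle} is known as well. Shortest paths can branch along a boundary~\cite{ABB}, and Cardaliaguet and Jimenez~\cite{CJ} showed that optimal maps around a convex obstacle are in general not unique.

\section{Disintegrated barycenters}
Besides disintegration and the theorems of Prokhorov and Rademacher, we use four standard results.
\begin{enumerate}
\item[(A)] If $\mu^\omega,\nu^\omega\in\cP(E)$ depend measurably on $\omega$, then optimal couplings between them can be chosen measurably in $\omega$ \cite[Corollary~5.22]{Vil}.
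\item[(B)] If $L$ is a real function on a product $\Gamma\times B$ of convex subsets of topological vector spaces, $L$ is continuous and affine in each variable, and $\Gamma$ is compact, then $\min_\Gamma\sup_BL=\sup_B\min_\Gamma L$ \cite{Sion}.
\item[(C)] If $\gamma$ is an optimal coupling of two measures in $\cP_p(Y)$, there are $\psi\colon Y\to\R\cup\{\infty\}$ and $\phi\colon Y\to\R\cup\{-\infty\}$ such that $\phi(y)-\psi(x)\leq\dist_Y(x,y)^p$ everywhere, with equality $\gamma$-a.e.\ \cite[Theorem~5.10\,(ii)]{Vil}.
\item[(D)] A complete, locally compact length space is Heine--Borel, and any two of its points are joined by a shortest path \cite[Section~2.5]{BBI}.
\end{enumerate}

By the triangle inequality, any $\fn\in\cP^\sigma(E)$ at finite distance from $\fm_1$ lies in $\Ppq$. Since the atoms of $\delta^\omega$ are within $\diam(Gy_0)$ of each other, we also have $(\int h\,d\fn^\omega)^{1/p}\leq\diam(Gy_0)+\mk_p(\delta^\omega,\fn^\omega)$. Thus
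\begin{equation}\label{eq: moment}
h\in L^1(\fn)\quad\text{for every }\fn\in\Ppq.
\end{equation}
As $-S_\lambda\xi\leq\xi$, the integrals in the definition of $D(\mathcal{F})$ therefore make sense.

Finally, take a dense sequence $(y_i)$ in $Y$ and set $s_i(\omega)\coloneqq\Xi_j(\omega,y_i)$, where $j$ is the least index with $\omega\in U_j$. The maps $s_i\colon\Omega\to E$ are Borel, and $\{s_i(\omega)\}_i$ is dense in $E_\omega$ for each $\omega$.

\subsection{Existence of disintegrated barycenters}
Let $(a_i)$ be dense in $E$, and let $\oE$ be the closure of the image of the continuous map
\[
E\to\Omega\times[0,\infty]^{\N},\qquad v\mapsto\bigl(\pi(v),(\dist(a_i,v))_{i\in\N}\bigr).
\]
Then $\oE$ is a Polish space. The first coordinate extends $\pi$ to $\oE$, and under this extension compact subsets of $\Omega$ have compact preimages.

Suppose $u_n\to u$ in $E$ and the images of $v_n\in E$ converge to $z\in\oE$. For each $i$, the number $\dist(u_n,v_n)$ is within $\dist(u_n,a_i)$ of $\dist(a_i,v_n)$, and the latter converges in $[0,\infty]$. Taking $a_i$ close to $u$ shows that $\dist(u_n,v_n)$ converges, to a limit depending only on $(u,z)$. Hence $\dist$ extends to a continuous function $\dist\colon E\times\oE\to[0,\infty]$. In particular, if $z$ is the image of $v\in E$, then $\dist(v,v_n)\to0$. So $E$ embeds in $\oE$, and we identify it with its image, which is a $G_\delta$ set because $E$ is complete.

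\begin{lemma}\label{lem: fiber}
Let $z\in\oE$ and $\omega=\pi(z)$. There are $w_n\in E_\omega$ such that $\dist(u,w_n)\to\dist(u,z)$ for all $u\in E_\omega$. If $Y$ is Heine--Borel and $\dist(u,z)<\infty$ for some $u\in E_\omega$, then $z\in E$.
\end{lemma}
\begin{proof}
Take $j$ with $\omega\in U_j$ and points $v_n=\Xi_j(\omega_n,x_n)$ of $E$ converging to $z$, so that $\omega_n\to\omega$. Put $w_n\coloneqq\Xi_j(\omega,x_n)$. For $u=\Xi_j(\omega,x)$ we have $\Xi_j(\omega_n,x)\to u$, and therefore
\[
\dist(u,w_n)=\dist_Y(x,x_n)=\dist(\Xi_j(\omega_n,x),v_n)\to\dist(u,z).
\]
If this limit is finite and $Y$ is Heine--Borel, a subsequence of $(x_n)$ converges to some $x_\infty$, and then $z=\Xi_j(\omega,x_\infty)\in E$.
\end{proof}

Let $X\coloneqq\{(u,z)\in E\times\oE\mid\pi(u)=\pi(z)\}$, a closed subset of $E\times\oE$, and define
\begin{align*}
\Gamma&\coloneqq\{(\gamma_k)_{k=1}^K\in\cP(X)^K\mid\gamma_k\text{ has first marginal }\fm_k\text{ for each }k\},\\
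\Gamma_0&\coloneqq\{(\gamma_k)_{k=1}^K\in\Gamma\mid\text{the second marginals of the }\gamma_k\text{ coincide}\}.
\end{align*}
If $C\subset E$ is compact, then $X\cap(C\times\oE)$ is compact and has $\gamma_k$-measure $\fm_k(C)$. By Prokhorov's theorem, the weakly closed convex sets $\Gamma$ and $\Gamma_0$ are therefore compact. For $(\gamma_k)\in\Gamma$, disintegrate $\gamma_k=\gamma_k^\bullet\otimes\sigma$ along $(u,z)\mapsto\pi(u)$ and set
\[
J(\gamma_k)\coloneqq\left\|\int_X\dist^p\,d\gamma_k^\bullet\right\|_{L^r(\sigma)}\in[0,\infty].
\]
Let $\mathcal{Z}_+\coloneqq\{\zeta\in\mathcal{Z}\mid\inf\zeta>0\}$ if $p<q$, and $\mathcal{Z}_+\coloneqq\{1\}$ if $p=q$. Then
\begin{equation}\label{eq: J}
J(\gamma_k)=\sup_{\zeta\in\mathcal{Z}_+,\ N\in\N}\int_X\zeta(\pi(u))\min\{\dist(u,z)^p,N\}\,d\gamma_k(u,z).
\end{equation}
Indeed, monotone convergence reduces this to the formula $\|f\|_{L^r(\sigma)}=\sup_{\zeta\in\mathcal{Z}_+}\int\zeta f\,d\sigma$ for bounded $f\geq0$. That formula is trivial if $r=1$. If $r>1$, then $r'<\infty$, so $\mathcal{Z}_+$ is dense in the nonnegative part of the unit ball of $L^{r'}(\sigma)$, and the formula follows. By \eqref{eq: J}, $J$ is weakly lower semicontinuous.

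\begin{lemma}\label{lem: plans}
\begin{enumerate}
\item\label{it: to} For each $\fn\in\Ppq$ there is $(\gamma_k)\in\Gamma_0$, with common second marginal $\fn$, such that $J(\gamma_k)=\dmk(\fm_k,\fn)^p$ for all $k$.
\item\label{it: from} Let $(\gamma_k)\in\Gamma_0$ with every $J(\gamma_k)$ finite, and let $\varepsilon>0$. Then there is $\fn\in\Ppq$ such that $\dmk(\fm_k,\fn)^p\leq J(\gamma_k)+\varepsilon$ for all $k$. If $Y$ is Heine--Borel, this also holds for $\varepsilon=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For \eqref{it: to}, use (A) to choose an optimal coupling $\gamma_k^\omega$ of $\fm_k^\omega$ and $\fn^\omega$, and integrate in $\omega$.

For \eqref{it: from}, glue the $\gamma_k$ along their common marginal. That is, take random variables $u_1,\dots,u_K,z$ such that $(u_k,z)$ has law $\gamma_k$ and the $u_k$ are independent given $z$. Almost surely they all lie over the point $\omega\coloneqq\pi(z)$, which has law $\sigma$, and each $\dist(u_k,z)$ is finite. By Lemma~\ref{lem: fiber}, the relatively open set of $v\in E_\omega$ satisfying
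\[
\dist(u_k,v)^p<\dist(u_k,z)^p+\varepsilon\quad\text{for all }k
\]
is nonempty. Let $v$ be the first $s_i(\omega)$ in this set, and let $\fn\in\cP^\sigma(E)$ be the law of $v$. Conditionally on $\omega$, the law of $(u_k,v)$ is a coupling of $\fm_k^\omega$ and $\fn^\omega$. Hence
\[
\mk_p(\fm_k^\omega,\fn^\omega)^p\leq\int_X\dist^p\,d\gamma_k^\omega+\varepsilon\quad\text{for $\sigma$-a.e.\ }\omega.
\]
Taking $L^r(\sigma)$ norms gives the stated bound, which also shows $\fn\in\Ppq$. If $Y$ is Heine--Borel, then $z\in E$ almost surely by Lemma~\ref{lem: fiber}, and we can take $v=z$ and $\varepsilon=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}~\eqref{it: exist}]
The lower semicontinuous function $\sum_k\lambda_kJ(\gamma_k)^{\kappa/p}$ attains a minimum $m$ on the compact set $\Gamma_0$. By Lemma~\ref{lem: plans}~\eqref{it: to}, every $\fn\in\Ppq$ satisfies $m\leq\sum_k\lambda_k\dmk(\fm_k,\fn)^\kappa<\infty$. By Lemma~\ref{lem: plans}~\eqref{it: from} with $\varepsilon=0$, some $\fn$ gives equality.
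\end{proof}

\subsection{Duality for disintegrated barycenters}
\begin{proof}[Proof of Theorem~\ref{thm: main}~\eqref{it: dual}]
\emph{Step 1: $D(\mathcal{F})\leq P$ for both classes $\mathcal{F}$.}
Let $(\zeta_k,\xi_k)_k$ be admissible for $D(\mathcal{F})$, let $\fn\in\Ppq$, and take $(\gamma_k)$ from Lemma~\ref{lem: plans}~\eqref{it: to}. For $u,v$ in one fiber we have $-S_{\lambda_k}\xi_k(u)\leq\lambda_k\dist(u,v)^p+\xi_k(v)$. Multiply by $\zeta_k$, integrate against $\gamma_k$, and apply H\"older's inequality to get
\[
-\int_E\zeta_kS_{\lambda_k}\xi_k\,d\fm_k\leq\lambda_k\dmk(\fm_k,\fn)^p+\int_E\zeta_k\xi_k\,d\fn.
\]
The last integrals are finite by \eqref{eq: moment}, and their sum over $k$ is zero.

\emph{Step 2: $P\leq D(C_b(E))$.}
Let $B$ be the set of $f=(f_k)\in C_b(X)^K$ for which there exist $\zeta_k\in\mathcal{Z}_+$ and $\eta_k\in C_b(\oE)$ with
\begin{equation}\label{eq: B}
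\sum_{k=1}^K\eta_k\equiv0,\qquad f_k(u,z)\leq\lambda_k\zeta_k(\pi(u))\dist(u,z)^p+\eta_k(z)\quad\text{on }X.
\end{equation}
This set is convex, so (B) applies to $L(\gamma,f)\coloneqq\sum_k\int_Xf_k\,d\gamma_k$ on $\Gamma\times B$. It remains to bound the two sides of the minimax identity.

First fix $\gamma\in\Gamma$. If $\gamma\notin\Gamma_0$, some $\varphi\in C_b(\oE)$ distinguishes the second marginals of two of the plans, say $\gamma_k$ and $\gamma_l$. Taking $f_k=\eta_k=t\varphi$ and $f_l=\eta_l=-t\varphi$ for $t\in\R$, with the other components zero, gives $\sup_BL(\gamma,\cdot)=\infty$. If $\gamma\in\Gamma_0$, take $\eta_k=0$ and $f_k=\lambda_k\zeta_k\min\{\dist^p,N\}$. Then \eqref{eq: J} and Lemma~\ref{lem: plans}~\eqref{it: from} give
\[
\sup_BL(\gamma,\cdot)\geq\sum_k\lambda_kJ(\gamma_k)\geq P.
\]
Thus $\min_\Gamma\sup_BL\geq P$.

Next fix $f\in B$, with $\zeta_k,\eta_k$ as in \eqref{eq: B}. The functions $\xi_k\coloneqq\eta_k|_E/\zeta_k$ lie in $C_b(E)$ and satisfy $\sum_k\zeta_k\xi_k\equiv0$. Given $\varepsilon>0$ and $u\in E$, let $T_k(u)$ be the first point $v=s_i(\pi(u))$ with
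\[
\lambda_k\dist(u,v)^p+\xi_k(v)<-S_{\lambda_k}\xi_k(u)+\varepsilon.
\]
The maps $T_k$ are Borel, and the plans $\gamma_k\coloneqq(\Id,T_k)_\sharp\fm_k$ form an element $\gamma$ of $\Gamma$. By \eqref{eq: B} and $\int\zeta_k\,d\sigma\leq1$,
\[
L(\gamma,f)\leq\sum_{k=1}^K\int_E\zeta_k\,(-S_{\lambda_k}\xi_k+\varepsilon)\,d\fm_k\leq D(C_b(E))+K\varepsilon.
\]
Thus $\sup_B\min_\Gamma L\leq D(C_b(E))$, which completes the step.

\emph{Step 3: $D(C_b(E))\leq D(\mathcal{X}_p)$ if $E$ is locally compact and $Y$ is Heine--Borel.}
Take compactly supported continuous functions $\theta_n\colon E\to[0,1]$ such that, on each compact set, $\theta_n\equiv1$ for all large $n$. Let $(\zeta_k,\xi_k)_k$ be admissible for $D(C_b(E))$, with $|\xi_k|\leq M$. Then $(\zeta_k,\theta_n\xi_k)_k$ is admissible for $D(\mathcal{X}_p)$.

Whenever $|\xi|\leq M$, we have $|S_\lambda\xi|\leq M$, and the supremum defining $S_\lambda\xi(u)$ may be restricted to the compact set $\{v\in E_{\pi(u)}\mid\lambda\dist(u,v)^p\leq2M\}$. So for each $u$ we have $S_{\lambda_k}(\theta_n\xi_k)(u)=S_{\lambda_k}\xi_k(u)$ for all large $n$, and dominated convergence completes the step.

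When $p=q$, Step~2 produces only $\zeta_k\equiv1$, and Step~3 leaves the $\zeta_k$ unchanged. This proves the last assertion.
\end{proof}

The Heine--Borel hypothesis in Step~3 cannot be weakened to local compactness.

\begin{example}\label{ex: gap}
Let $\Omega$ be a point and $E=Y=\{1,2\}\times\N$. Let two distinct points have distance $1$ if their first coordinates agree, and distance $3$ otherwise. This metric space is complete, separable, and discrete, hence locally compact. Take $K=2$, $\lambda_1=\lambda_2=1/2$, and $\fm_k=\delta_{(k,1)}$. Every point is at distance $3$ from one of $(1,1)$ and $(2,1)$, so $P\geq3^p/2$.

Since $Y$ is bounded, $\mathcal{X}_p=C_0(Y)$. Every $\xi\in\mathcal{X}_p$ therefore satisfies
\[
-S_{1/2}\xi\bigl((k,1)\bigr)\leq\lim_{n\to\infty}\left(\tfrac12+\xi\bigl((k,n)\bigr)\right)=\tfrac12.
\]
As $0<\zeta_k\leq1$, we obtain $D(\mathcal{X}_p)\leq1<3^p/2\leq P$ for all $p$ and $q$. This contradicts part~(2) of Theorems~1.1 and~1.4 in \cite{KT26}. The proof of Proposition~2.3 there uses functions that are constant on fibers as elements of $\mathcal{X}_p$, and here no nonzero constant belongs to $\mathcal{X}_p$.
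\end{example}

\subsection{Uniqueness of disintegrated barycenters}
We first show that some hypothesis on the boundary is needed.

\begin{example}\label{ex: obstacle}
Let $p>1$, and let $Y=\{x\in\R^2\mid|x|\geq1\}$ with the Euclidean metric tensor. This is a complete, connected Riemannian manifold with boundary. Write $e(\theta)\coloneqq(\cos\theta,\sin\theta)$, and consider two unit speed curves leaving $(1,0)$, together with an open set:
\[
b_1(t)\coloneqq e(t),\quad b_2(t)\coloneqq(1,t)\quad(0\leq t\leq1),\qquad
U\coloneqq\{e(-\alpha)-s\,e'(-\alpha)\mid0<\alpha,s<1/2\}.
\]
For $x=e(-\alpha)-s\,e'(-\alpha)\in U$, put $\ell(x)\coloneqq s+\alpha<1$. Let $c_{x,i}$ be the path that follows the tangent segment from $x$ to $e(-\alpha)$, then the circle up to $(1,0)$, and then $b_i$. Its length is $\ell(x)+1$ for both $i=1$ and $i=2$.

We check that $c_{x,i}$ is a shortest path. Use polar coordinates $(\rho,\theta)$ and let $g(\rho)\coloneqq\int_1^\rho\sqrt{1-\tau^{-2}}\,d\tau$. By the Cauchy--Schwarz inequality, a curve in $Y$ has speed at least $|\theta'|+|(g\circ\rho)'|$, with equality along the circle and its tangent lines. So a curve from $x$ to $b_i(1)$ that touches the circle has length at least
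\[
\angle(x,b_i(1))+g(|x|)+g(|b_i(1)|).
\]
The path $c_{x,i}$ attains this bound, since along it $\theta$ increases by less than $\pi$ in total. A shortest path that avoids the circle would be a straight segment. This is impossible, because $b_1(1)$ lies on the circle, and the segment from $x$ to $b_2(1)$ crosses the horizontal axis inside the disc. Hence $\dist_Y(x,b_i(1))=\ell(x)+1$ for $i=1,2$.

Now let $\mu_1$ be normalized Lebesgue measure on $U$, let $\mu_2\coloneqq\frac12(\delta_{b_1(1)}+\delta_{b_2(1)})$, and take $\lambda_1=\lambda_2=1/2$. By the triangle inequality and convexity, every $\nu\in\cP_p(Y)$ satisfies
\[
\tfrac12\mk_p(\mu_1,\nu)^p+\tfrac12\mk_p(\mu_2,\nu)^p\geq2^{-p}\mk_p(\mu_1,\mu_2)^p=2^{-p}\int_U(\ell+1)^p\,d\mu_1.
\]
Let $i\colon U\to\{1,2\}$ be any Borel map taking each value with $\mu_1$-probability $1/2$. The midpoint of $c_{x,i(x)}$ is $T(x)\coloneqq b_{i(x)}((1-\ell(x))/2)$, and $\nu=T_\sharp\mu_1$ attains the lower bound. Choose $i=1$ exactly where $\ell$ is below its median, or else exactly where $\ell$ is above its median. The two resulting barycenters charge disjoint parts of the curve $b_1$, so they are different.

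This contradicts part~(3) of Theorems~1.1 and~1.4 in \cite{KT26}. The last step of the proof there recovers the endpoint of a shortest path from its length and initial velocity, and these data are the same for $c_{x,1}$ and $c_{x,2}$.
\end{example}

\begin{lemma}\label{lem: graph}
Let $p>1$, let $Y$ be as in Theorem~\ref{thm: main}~\eqref{it: unique}, and let $\mu,\nu\in\cP_p(Y)$ with $\mu$ absolutely continuous. Then each optimal coupling $\gamma$ of $\mu$ and $\nu$ is concentrated on a Borel set that meets every $\{x\}\times Y$ in at most one point.
\end{lemma}
\begin{proof}
Take $\phi,\psi$ from (C), and a Borel set $A$ of full $\gamma$-measure on which $\phi(y)-\psi(x)=\dist_Y(x,y)^p$. Then $\phi$ is bounded above on bounded sets and is finite somewhere. Hence, for all large $R\in\N$,
\[
f_R(x)\coloneqq\inf_{y\in B_R(y_0)}\bigl(\dist_Y(x,y)^p-\phi(y)\bigr)
\]
is finite. It is locally Lipschitz, being an infimum of locally equi-Lipschitz functions. By Rademacher's theorem, after removing a $\gamma$-null set we may assume that, for each $(x,y)\in A$, the point $x$ is interior and all these $f_R$ are differentiable at $x$.

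Let $(x,y)\in A$ with $y\in B_R(y_0)$, and put $\ell\coloneqq\dist_Y(x,y)$. Since $f_R\geq-\psi$, the infimum defining $f_R(x)$ is attained at $y$. Therefore
\begin{equation}\label{eq: touch}
f_R(x')-f_R(x)\leq\dist_Y(x',y)^p-\ell^p\quad\text{for all }x'\in Y.
\end{equation}
As $\dist_Y(x',y)\leq\ell+\dist_Y(x,x')$, this gives $|\nabla f_R(x)|\leq p\ell^{p-1}$. If $\ell>0$, use (D) to take a unit speed shortest path from $x$ to $y$, and let $w$ be its initial velocity. Moving $x'$ along this path in \eqref{eq: touch} gives $\langle\nabla f_R(x),w\rangle\leq-p\ell^{p-1}$. It follows that
\[
\nabla f_R(x)=-p\ell^{p-1}w\ \text{ if }\ell>0,\qquad\nabla f_R(x)=0\ \text{ if }\ell=0.
\]
Because $p>1$, the vector $\nabla f_R(x)$ determines $\ell$, and also $w$ when $\ell>0$. By non-branching it determines $y$. Given $(x,y),(x,y')\in A$, we choose $R$ with $y,y'\in B_R(y_0)$ and conclude that $y=y'$.
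\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}~\eqref{it: unique}]
A minimizer exists by (D) and part~\eqref{it: exist}. Let $\fn_0,\fn_1$ be minimizers, put $\fn\coloneqq(\fn_0+\fn_1)/2$, and set
\[
F_k(\omega)\coloneqq\mk_p(\fm_k^\omega,\fn^\omega)^p,\qquad
\overline{F}_k(\omega)\coloneqq\tfrac12\mk_p(\fm_k^\omega,\fn_0^\omega)^p+\tfrac12\mk_p(\fm_k^\omega,\fn_1^\omega)^p.
\]
Averaging couplings shows that $F_k\leq\overline{F}_k$. So $\fn\in\Ppq$, and by Minkowski's inequality
\[
P\leq\sum_{k=1}^K\lambda_k\|F_k\|_{L^r(\sigma)}\leq\sum_{k=1}^K\lambda_k\|\overline{F}_k\|_{L^r(\sigma)}\leq\frac P2+\frac P2.
\]
Since $r<\infty$ and every $\lambda_k$ is positive, $F_k=\overline{F}_k$ holds $\sigma$-a.e.\ for each $k$.

Let $k$ be the index in the hypothesis. Fix $\omega$ at which $F_k=\overline{F}_k<\infty$ and $\fm_k^\omega$ is absolutely continuous, identifying $E_\omega$ with $Y$ through $\Xi_{j,\omega}$. For $i=0,1$, let $\gamma_i$ be an optimal coupling of $\fm_k^\omega$ and $\fn_i^\omega$. The equality $F_k(\omega)=\overline{F}_k(\omega)$ says that $(\gamma_0+\gamma_1)/2$ is optimal. By Lemma~\ref{lem: graph}, $\gamma_0$ and $\gamma_1$ are thus concentrated on a single set which meets each $\{x\}\times Y$ at most once. Their conditional measures given $x$ are then the same Dirac mass for $\fm_k^\omega$-a.e.\ $x$, so $\gamma_0=\gamma_1$ and $\fn_0^\omega=\fn_1^\omega$. This holds for $\sigma$-a.e.\ $\omega$, hence $\fn_0=\fn_1$.
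\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: classical}]
In Theorem~\ref{thm: main}, let $\Omega$ be a single point, $E=Y$, and $q=p$. Then $h=\dist_Y(y_0,\cdot)^p$, we may fix $\zeta_k\equiv1$, and $E$ is locally compact whenever $Y$ is Heine--Borel.
\end{proof}

\end{document}
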